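# The best constant in Davis's maximal inequality is 2.2556…

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis's inequality bounds the expected maximal function of a martingale by its expected square function. Its best constant $D$ was known to lie between $2$ and $\sqrt{10}$. We prove that $0<D-\sqrt3-\pi/6\le5\cdot10^{-5}$, for real and for Hilbert space valued martingales. For the one-sided maximum we compute the Bellman function exactly and obtain the sharp constant $\pi/2$. The upper bound for $D$ comes from an explicit supersolution and holds pathwise.

## 1. Introduction

### 1.1. Davis inequalities

Let $\varphi=\{\varphi_n\}_{n\ge0}$ be a martingale with respect to an arbitrary discrete time filtration. It is real-valued unless we say otherwise. Its maximal function and square function are
$$M\varphi=\sup_n|\varphi_n|,\qquad S\varphi=\Big(|\varphi_0|^2+\sum_{n\ge0}|\varphi_{n+1}-\varphi_n|^2\Big)^{1/2}.$$
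Davis [5] proved in 1970 that their expectations are comparable. This is the endpoint case $p=1$ of the Burkholder–Davis–Gundy inequalities. In one direction the best constant was found by Burkholder [3]: the estimate $\mathbb E S\varphi\le\sqrt3\,\mathbb E M\varphi$ is sharp.

We study the other direction. Let $D$ be the least constant such that
$$\mathbb E M\varphi\le D\,\mathbb E S\varphi\tag{1.1}$$
for all martingales. Requiring $\varphi_0=0$ does not change $D$, since one can multiply $\varphi$ by an independent random sign and put a zero in front.

The best previous bounds we know of are
$$2\le D\le\sqrt{10}=3.162\ldots$$
The upper one was obtained by Garsia in 1973, see II.2.8 in [8]. The lower one follows from Osękowski's sharp inequality $\mathbb E|\varphi_n|\le2\,\mathbb ES\varphi$, see [9]. The question of the optimal value is recalled in [1] and [13]. We will show that $D=2.2556\ldots$

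Corollary 1.2 and Theorems 1.3–1.5 can be read without any knowledge of Bellman functions. Theorem 1.3 is the main result.

### 1.2. Estimates for the one-sided maximum

Our approach goes through the quantity $\sup_n\varphi_n$. Let $\varphi_0=0$. Dubins and Schwarz [7] proved the sharp bound $\mathbb E\sup_n\varphi_n\le\|S\varphi\|_{L_2}$. For martingales with continuous paths, the right hand side may be replaced by $1.3069\ldots\cdot\mathbb ES\varphi$; this follows from [6] and Lévy's theorem on reflected Brownian motion.

When jumps are allowed, the nearly extremal processes are different. They drift away from their running maximum and come back by a single jump that slightly overshoots it. Stolyarov, Vasyunin, Zatitskiy, and Zlotnikov [12] used such splittings, into a distant point and an infinitesimally close one, for martingales with $S\varphi\in L_\infty$. Their paper is our starting point.

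### 1.3. Our results

Fix $C>0$. For $x,y\in\mathbb R$ and $m,z\ge0$ define the Bellman functions
$$\mathbf B(x,m,z)=\sup_\xi\mathbb E\Big[\max\big(m,\max_n|x+\xi_n|\big)-C\sqrt{z^2+(S\xi)^2}\Big],$$
$$\mathbf W(y,z)=\sup_\xi\mathbb E\Big[\max\big(y,\max_n\xi_n\big)-C\sqrt{z^2+(S\xi)^2}\Big].$$
Here $\xi$ runs over the martingales with $\xi_0=0$ that take finitely many values and make finitely many steps. Put
$$K(c)=\sqrt{c^2-1}+\arcsin\frac1c,\qquad c\ge1.$$
This function increases from $K(1)=\pi/2$ to infinity, and $K(2)=\sqrt3+\pi/6=2.2556495\ldots$

**Theorem 1.1.** *If $C<\pi/2$, then $\mathbf W\equiv+\infty$. If $C=K(c)$, then $\mathbf W(y,z)=zh(y/z)$ for $z>0$, where*
$$h(y)=\begin{cases}-c,&y\le0,\\-c\cos y,&0\le y\le\arcsin(1/c),\\y-C,&y\ge\arcsin(1/c).\end{cases}$$

**Corollary 1.2.** *For every $c\ge1$ and every martingale $\varphi$,*
$$\mathbb E\sup_n(\varphi_n-\varphi_0)+c\,\mathbb E|\varphi_0|\le K(c)\,\mathbb ES\varphi.\tag{1.2}$$
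*If $\varphi_0=0$, then*
$$\mathbb E\sup_n\varphi_n\le\frac\pi2\,\mathbb ES\varphi.\tag{1.3}$$
*The constants $K(c)$ and $\pi/2$ are sharp.*

The case $c=2$ almost solves the two-sided problem, for the following reason. A martingale can slide from $0$ to $1$ with a negligible square function, if the slide is compensated by a rare jump of huge size. After that jump it can run a rescaled and reflected near-extremizer of (1.2). This suggests $D=K(2)$. The guess is false, but the error is very small.

**Theorem 1.3.** *The best constant in (1.1) satisfies*
$$\sqrt3+\frac\pi6<D\le\sqrt3+\frac\pi6+5\cdot10^{-5}.$$
*In particular, $2.25564<D<2.2557$.*

We do not obtain a closed formula for $D$. The upper bound follows from a deterministic inequality. Beiglböck and Siorpaes [1] proved an inequality of this kind with the constant $6$.

**Theorem 1.4.** *Let $C=\sqrt3+\pi/6+5\cdot10^{-5}$. There are explicit Borel functions $H_n=H_n(x_0,\dots,x_n)$ with values in $[-1,1]$ such that, for all real $x_0,\dots,x_N$,*
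$$\max_{n\le N}|x_n|\le C\Big(x_0^2+\sum_{n<N}(x_{n+1}-x_n)^2\Big)^{1/2}+\sum_{n<N}H_n\cdot(x_{n+1}-x_n).\tag{1.4}$$

**Theorem 1.5.** *Inequality (1.1) holds with the same constant $D$ for martingales with values in any Hilbert space.*

**Remark 1.6.** Inequalities (1.1)–(1.3) pass to real càdlàg local martingales $X$, with $[X]_\infty^{1/2}$ in place of $S\varphi$ and with the same constants. Indeed, suppose $\mathbb E[X]_\infty^{1/2}<\infty$. The square functions along dyadic partitions of $[0,T]$ converge in probability to $[X]_T^{1/2}$. They are uniformly integrable by the Burkholder–Davis–Gundy inequality for moderate convex functions.

Few other sharp comparisons of $M\varphi$ and $S\varphi$ are available. For $p\ge2$, the best constant in $\|M\varphi\|_{L_p}\le C_p\|S\varphi\|_{L_p}$ equals $p$, see [2]. Schachermayer and Stebegg [11] studied the inequality opposite to (1.1) for continuous martingales and found the value $1.27267\ldots$ on the basis of numerical evidence. Chapter 8 of [10] surveys the subject.

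Section 2 contains the general properties of the Bellman functions and the proof of Theorem 1.5. In Section 3 we prove Theorem 1.1, Corollary 1.2, and the lower bound in Theorem 1.3. Theorem 1.4 is proved in Section 4. The only numerical input is a short list of values of elementary functions.

## 2. Main inequality and proof of the Hilbert space theorem

We consider functions $G(x,m,z)$ of $x\in\mathbb R$, $m\ge0$, $z>0$, which do not change when $m$ is replaced by $\max(m,|x|)$. The function $\mathbf B$ is of this kind.

**Definition 2.1.** We say that $G$ satisfies the **main inequality** if there is a bounded Borel function $P$ such that
$$G\big(x+d,m,\sqrt{z^2+d^2}\big)\le G(x,m,z)+P(x,m,z)\,d\tag{2.1}$$
whenever $|x|\le m$, $z>0$, and $d\in\mathbb R$.

The next lemma is Burkholder's method in our setting; compare [3], [10], and Section 2 of [12].

**Lemma 2.2.**

(i) *Let $C=D$. Then $\mathbf B$ is finite, Lipschitz, homogeneous of degree one, even in $x$, non-decreasing in $m$, and convex as a function of $(x,m,z^2)$. It satisfies the main inequality, with $P=\mathbf B_x$ wherever this derivative exists. Moreover, $\mathbf B\ge m-Dz$ and $\mathbf B(x,|x|,|x|)\le0$.*

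(ii) *Suppose $\mathbf W$ is finite at some point. Then it is Lipschitz, homogeneous of degree one, and convex and non-decreasing in $y$. Moreover, $\mathbf W\ge y-Cz$, and*
$$\mathbf W\big(y+d,\sqrt{z^2+d^2}\big)\le\mathbf W(y,z)+\mathbf W_y(y,z)\,d,\qquad d\in\mathbb R,\tag{2.2}$$
*at all points with $y,z>0$ where $\mathbf W_y$ exists.*

(iii) *Suppose $G$ satisfies the main inequality, $G\ge m-Cz$ for $|x|\le m$, and $G(x,|x|,|x|)\le0$ for $x\neq0$. Then (1.4) holds with this $C$ and with $|H_n|\le\sup|P|$. In particular, $D\le C$.*

*Proof of (i) and (ii).* By (1.1), $\mathbf B\le m+|x|$ and $\mathbf B(x,|x|,|x|)\le0$. The choice $\xi=0$ gives the lower bounds. Monotonicity, convexity, and a uniform Lipschitz bound hold for each fixed $\xi$, so they hold for the supremum. Homogeneity and evenness follow by multiplying $\xi$ by constants.

Let $F(d)$ be the left hand side of (2.1) for $G=\mathbf B$, and let $d_-<0<d_+$. Consider a martingale whose first step takes the values $d_\pm$ and which then continues almost optimally. It shows that
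$$\frac{F(d_+)-F(0)}{d_+}\le\frac{F(d_-)-F(0)}{d_-}.$$
So (2.1) holds with $P=\sup_{d>0}(F(d)-F(0))/d$, which is bounded and Borel. Since $\sqrt{z^2+d^2}=z+O(d^2)$, we have $P=\mathbf B_x$ if the derivative exists. The same argument proves (2.2).

*Proof of (iii).* Put $m_n=\max_{j\le n}|x_j|$ and $z_n^2=x_0^2+\sum_{j<n}(x_{j+1}-x_j)^2$. Let $H_n=P(x_n,m_n,z_n)$ if $z_n>0$, and $H_n=0$ otherwise. At the first non-zero term of the sequence we have $m_n=z_n=|x_n|$. Summing (2.1) from there on gives
$$m_N-Cz_N\le G(x_N,m_N,z_N)\le\sum_{n<N}H_n\cdot(x_{n+1}-x_n).$$
For a martingale the last sum has mean zero, and we let $N\to\infty$. $\square$

*Proof of Theorem 1.5.* Let $C=D$. Take vectors $X,X'$ of lengths $r\le m$ and $r'$. Write $X=r\nu$ with $|\nu|=1$, and put $t=\operatorname{Re}\langle X',\nu\rangle\in[-r',r']$. Then $|X'-X|^2=r^2+r'^2-2rt$. By Lemma 2.2(i), the expression
$$\mathbf B\big(r',m,\sqrt{z^2+r^2+r'^2-2rt}\big)-P(r,m,z)(t-r)$$
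is convex in $t$ and does not exceed $\mathbf B(r,m,z)$ at $t=\pm r'$. Hence
$$\mathbf B\big(|X'|,m,\sqrt{z^2+|X'-X|^2}\big)\le\mathbf B(|X|,m,z)+P(|X|,m,z)\operatorname{Re}\langle X'-X,\nu\rangle.$$
Now sum along the martingale as in the proof of (iii). $\square$

## 3. One-sided maximum and the lower bound

### 3.1. A differential inequality

**Lemma 3.1.** *Let $0<b\le\pi/2$, and let $g$ be a convex Lipschitz function on $[0,b]$ with $g(0)=-c$. Suppose that for almost all $y$*
$$g(y)+g'(y)d\ge-c\sqrt{1+d^2},\qquad d\le0.\tag{3.1}$$
*Then $g(y)\le-c\cos y$ on $[0,b]$. If equality holds at $b$, it holds on all of $[0,b]$.*

*Proof.* Letting $y\to0$ and then $d\to0$ in (3.1), we get $g'(0+)\le0$. The choice $d=-\tan y$ gives
$$\Big(\frac{g(y)+c\cos y}{\sin y}\Big)'=\frac{g'(y)\sin y-g(y)\cos y-c}{\sin^2y}\le0.$$
So the function in parentheses is non-increasing, and its limit at zero is $g'(0+)\le0$. Both assertions follow. $\square$

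### 3.2. Proof of Theorem 1.1

Let $C=K(c)$, $b=\arcsin(1/c)$, and $W(y,z)=zh(y/z)$. The function $h$ is convex, $h'$ is $c$-Lipschitz, and $h(y)\ge y-C$. Also $W_z\le-c$, because $h(y)-yh'(y)\le h(0)$. We check (2.2) for $W$. We may assume $z=1$, and we allow all $y\ge0$. Write $Z=\sqrt{1+d^2}$.

For $d>0$, the derivative of $W(y+d,Z)$ in $d$ is at most $h'(y+d/Z)-cd/Z\le h'(y)$, as required.

Let $d=-\tan\beta<0$ and $y\le b$. After division by $Z$, the inequality reads
$$h(y\cos\beta-\sin\beta)\le-c\cos(y-\beta).$$
It is obvious if $y\cos\beta-\sin\beta\le0$. Otherwise it follows from
$$0<y\cos\beta-\sin\beta\le(y-\beta)\cos\beta\le y-\beta\le b.$$

Let $d<0$ and $y>b$. We need $W(y+d,Z)\le y+d-C$. If $y+d\ge b$, replace $Z$ by $1$. If $y+d<b$, replace $Z$ by the smaller number $\sqrt{1+(y+d-b)^2}$ and use the case $y=b$.

Now let $\xi$ be a martingale starting at zero, and put
$$y_n=\max(y,\xi_0,\dots,\xi_n)-\xi_n,\qquad z_n^2=z^2+\sum_{j<n}(\xi_{j+1}-\xi_j)^2.$$
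Since $y_{n+1}=(y_n-\xi_{n+1}+\xi_n)_+$, summation gives
$$y_N-Cz_N\le W(y,z)-\sum_{n<N}h'(y_n/z_n)(\xi_{n+1}-\xi_n).\tag{3.2}$$
Taking expectations, we obtain $\mathbf W\le W$.

Conversely, suppose that $\mathbf W$ is finite for some $C$. Put $g=\mathbf W(\cdot,1)$ and $c_*=-g(0)$. Since $\mathbf W(y,z)\ge-c_*z$, inequality (2.2) gives (3.1) with the constant $c_*$ for almost all $y>0$. Letting $d\to-\infty$, we get $g'\le c_*$. As $g(y)\ge y-C$, this forces $c_*\ge1$. For $b_*=\arcsin(1/c_*)$, Lemma 3.1 yields
$$b_*-C\le g(b_*)\le-c_*\cos b_*,\tag{3.3}$$
that is, $C\ge K(c_*)\ge\pi/2$. This proves the first assertion.

If $C=K(c)$, we get $c_*\le c$, while $\mathbf W\le W$ gives $c_*\ge c$. So both inequalities in (3.3) are equalities, and $g=h$ on $[0,b]$ by Lemma 3.1. For $y\ge b$ we have $y-C\le g\le h=y-C$. For $y\le0$ both functions are constant. $\square$

*Proof of Corollary 1.2.* Apply the pathwise inequality (3.2) to $\xi=\varphi-\varphi_0$, $y=0$, and $z=|\varphi_0|+\eta$. Take expectations, then let $\eta\to0+$ and $N\to\infty$. This gives (1.2) and (1.3).

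If (1.3) holds with a constant $C$, then $\mathbf W(0,1)\le0$, so $C\ge\pi/2$. If (1.2) holds with a constant $C$, then $\mathbf W(0,1)\le-c$, so $C\ge K(c)$. $\square$

### 3.3. Proof of the lower bound in Theorem 1.3

Let $C=D$. By the definitions, $\mathbf B(x,m,z)\ge x+\mathbf W(0,z)$. So $\mathbf W$ is finite, $D=K(c)$ for some $c\geq 1$, and
$$\mathbf B(x,m,z)\ge x-cz.\tag{3.4}$$
The function $f_*(t)=-\mathbf B(t,0,1)=-\mathbf B(t,|t|,1)$ is even and concave, and $f_*(t)\le c-t$. The main inequality at $(t,t,1)$ and monotonicity in $m$ give
$$Zf_*\Big(\frac{t+d}Z\Big)\ge f_*(t)+f_*'(t)d,\qquad Z=\sqrt{1+d^2},\tag{3.5}$$
at every point of differentiability $t>0$. Letting $d\to-\infty$, we get $f_*(1)\ge\sup_t(-f_*'(t))\ge1$. Therefore $c\ge2$ and $D\ge K(2)$.

Assume that $c=2$, so that $f_*(1)=1$. Put $g(y)=\mathbf B(1-y,1,1)-(1-y)$. Then $g(0)=-2$ and $g(\pi/6)\ge\pi/6-D=-2\cos(\pi/6)$. By the main inequality and (3.4),
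$$g(y)+g'(y)d\ge\mathbf B(1-y-d,1,Z)-(1-y-d)\ge-2Z\tag{3.6}$$
wherever $g'(y)$ exists. Lemma 3.1 shows that $g(y)=-2\cos y$ on $[0,\pi/6]$.

Fix $y\in(0,\pi/6)$ and take $d=-\tan y$. Then the two ends of (3.6) coincide. Since $1-y-d>1$, this means that
$$f_*(t_0)=2-t_0,\qquad t_0=(1-y)\cos y+\sin y<1.$$
By concavity and (3.4), $f_*(t)=2-t$ on $[t_0,1]$.

Take $t\in(t_0,1)$ and $d=-2t/(1-t^2)$ in (3.5). Then $Z=(1+t^2)/(1-t^2)$ and $(t+d)/Z=-t$, so (3.5) becomes $t(2-t)\ge1$. This is false. Hence $D>K(2)$. $\square$

## 4. Two-sided maximum and the upper bound

In this section $C=\sqrt3+\pi/6+5\cdot10^{-5}$. We construct a function $G$ to which Lemma 2.2(iii) applies. Its trace on $\{|x|=m\}$ has the form $-zf(x/z)$, and the profile $f$ is studied in Subsection 4.1. The function $G$ is defined in Subsection 4.2. We verify the main inequality in Subsection 4.3 and the bound $G\ge m-Cz$ in Subsection 4.4. From now on, $b$ and $c$ denote functions.

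### 4.1. Boundary profile

#### 4.1.1. Definition

Subsection 3.3 suggests that $f$ should be close to $2-t$ for $t\ge1$. For smaller $t$, the jump from $t$ to $-t$ should give equality in (3.5), and this means that $f$ is a Gaussian. The function $ze^{-x^2/(2z^2)}$ arising here is an analogue of the special function for Cox's weak type inequality, see [4] and Chapter 8 of [10].

Let $\tau=0.9257$, and let $f$ be the even $C^2$ function such that
$$f(t)=Ae^{(1-t^2)/2}\quad(0\le t\le\tau),\qquad f''(t)=f''(\tau)\Big(\frac\tau t\Big)^{26}\quad(t\ge\tau).$$
Put
$$\lambda=-f',\qquad k=-f'',\qquad\kappa(t)=tk(t),\qquad c(t)=f(t)+t\lambda(t).$$
Then $c'=\kappa$. On $[0,\infty)$ the function $k$ is positive and decreasing. So $\lambda$ is increasing and concave there, and $c\ge c(0)=k(0)=A\sqrt e$. Integration gives
$$\lambda(\infty)=f(\tau)\,\tau\Big(1+\frac{1-\tau^2}{25}\Big),\qquad c_\infty:=c(\infty)=f(\tau)\Big(1+\tau^2+\frac{\tau^2(1-\tau^2)}{24}\Big).$$
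We choose $A$ so that $\lambda(\infty)=1$, and introduce three positive decreasing functions on $[0,\infty)$:
$$\varepsilon=1-\lambda,\qquad\psi(t)=c_\infty-t-f(t)=\int_t^\infty\varepsilon=\int_t^\infty(s-t)k(s)\,ds,\qquad\zeta=c_\infty-c=t\varepsilon+\psi.$$
For $t\ge\tau$ they equal $\kappa/25$, $t\kappa/600$, and $t\kappa/24$ respectively. These formulas yield
$$\begin{gathered}A=0.999958\ldots,\quad c_\infty=2.0000357\ldots,\quad c(0)>1.64,\quad\kappa(\tau)=0.1422\ldots,\quad k(\tau)=0.1536\ldots,\\k(1)=0.0206\ldots,\quad\varepsilon(1)=0.000825\ldots,\quad\psi(1)=0.0000344\ldots\end{gathered}\tag{4.1}$$
In particular, $f(1)=c_\infty-1-\psi(1)$ lies strictly between $1$ and $1+2\cdot10^{-6}$.

#### 4.1.2. Distance to the tangent

For $s,\mu\ge0$ put
$$R(s,\mu)=c(\mu)-\lambda(\mu)s-f(s)=\int_s^\mu(t-s)k(t)\,dt\ge0.$$

**Lemma 4.1.** *Let $\mu>0$, $\ell\ge0$, $s=\mu e^{-\ell}$, and $\rho=\sqrt{\zeta(\mu)}$. Then*
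$$\lambda(\mu)-\lambda(s)\le2\rho\ell+\ell^2,\qquad R(s,\mu)\le\rho\ell^2+\frac{\ell^3}3.\tag{4.2}$$
*If $s\ge0.6$, then also*
$$R(s,\mu)\le\rho^2Q(\ell),\qquad Q(\ell)=\frac{e^{24\ell}-1-24\ell}{24}.\tag{4.3}$$

*Proof.* On $[0,\tau]$ we have $\kappa'=(1-4t^2+t^4)f\ge-2$, because $(1-4t^2+t^4)e^{(1-t^2)/2}$ decreases on $[0,1]$. Note also that $\kappa$ decreases on $[0.6,\infty)$. We claim that
$$\max(1,t)\,\kappa(t)\le2\sqrt{\zeta(t)}\quad(t\ge0),\qquad t\kappa(t)\le24\zeta(t)\quad(t\ge0.6).\tag{4.4}$$

The first inequality holds at $\tau$, since $\kappa(\tau)<\tau/6$. It extends to the left because $(4\zeta-\kappa^2)'=-2\kappa(2+\kappa')\le0$. It extends to the right because there $\kappa^2/\zeta$ is proportional to $t^{-26}$. The second inequality is an equality for $t\ge\tau$, and on $[0.6,\tau]$ we have $(24\zeta-t\kappa)'\le-25\kappa(\tau)+2<0$.

Substituting $t=\mu e^{-r}$, we get
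$$\lambda(\mu)-\lambda(s)=\int_0^\ell\kappa(t)\,dr,\qquad R(s,\mu)\le\int_0^\ell(\ell-r)\,t\kappa(t)\,dr,\qquad\frac{d\zeta}{dr}=t\kappa.$$
The first inequality in (4.4) gives $\sqrt{\zeta(t)}\le\rho+r$. Hence $\kappa$ and $t\kappa$ are at most $2(\rho+r)$, which proves (4.2). The second one gives $t\kappa\le24\rho^2e^{24r}$, which proves (4.3). $\square$

#### 4.1.3. Main inequality for the profile

**Lemma 4.2.** *For all real $x$ and $u$, with $Z=\sqrt{1+(u-x)^2}$,*
$$\Delta_f(x,u):=Zf(u/Z)-f(x)-f'(x)(u-x)\ge0.$$

*Proof.* We may assume $x\ge0$. Let first $u\ge x$, and put $s=(u-x)/Z$. Since $u/Z\le x+s$,
$$\partial_u\Delta_f=c(u/Z)s-\lambda(u/Z)+\lambda(x)\ge c(0)s-k(0)s=0.$$
As $\Delta_f(x,x)=0$, this case is settled. From now on $u<x$, so that $-1<u/Z<x$.

Let $f_0(t)=Ae^{(1-t^2)/2}$ for $|t|\le1$ and $f_0(t)=A(2-|t|)$ for $|t|\ge1$. For $x\le1$ put $d=u-x$ and $r=(1-xd)^2/Z^2$. Then $u^2/Z^2=1+x^2-r$, and
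$$Zf_0(u/Z)=f_0(x)Ze^{(r-1)/2}\ge f_0(x)Z\sqrt r=f_0(x)(1-xd).$$
Thus $\Delta_{f_0}(x,u)\ge0$ for $x\le1$. With $\delta=f-f_0$ we have
$$\Delta_f=\Delta_{f_0}+Z\delta(u/Z)-\delta(x)+(x-u)\delta'(x).\tag{4.5}$$

The function $\delta$ vanishes on $[0,\tau]$. On $[\tau,1)$ the function $\log(f_0''/f'')$ is concave and vanishes at $\tau$. So $\delta'$ first increases and then decreases on $[\tau,1]$. By (4.1),
$$\delta'(1)=\varepsilon(1)-(1-A)>7\cdot10^{-4},\qquad1-A<\delta(1)<5\cdot10^{-5}.$$
It follows that
$$0\le\delta\le\delta'\le\varepsilon(\tau)<0.006\quad\text{on }[0,1].\tag{4.6}$$
Indeed, $\delta\le(t-\tau)\delta'$ where $\delta'$ increases, and $\delta\le\delta(1)<\delta'(1)\le\delta'$ where it decreases.

Formulas (4.5) and (4.6) prove the lemma when $x\le\tau$, and also when $x\le1$ and $u<-8$.

Let $x>\tau$ and $u\ge-8$. We have
$$\partial_x\Delta_f=(x-u)\Big(\frac{c(u/Z)}Z-k(x)\Big).\tag{4.7}$$
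This is positive, since $Zk(x)\le(x+9)k(x)\le(\tau+9)k(\tau)<1.64$. Hence $\Delta_f(x,u)\ge\Delta_f(\max(u,\tau),u)\ge0$.

Finally, let $x>1$ and $u<-8$. We estimate the four terms in (4.5):

- Formula (4.7), written for $f_0$, gives $\Delta_{f_0}(x,u)\ge1.6(x-1)$.
- By (4.6), $Z\delta(u/Z)\ge Z\delta(1)-0.006(Z-|u|)\ge(x-u)(1-A)-0.006(x+0.06)$.
- We have $\delta(x)\le\delta(1)+\psi(1)<10^{-4}$.
- We have $(x-u)\delta'(x)\ge9\varepsilon(x)-(x-u)(1-A)$, and $9\varepsilon(x)\ge0.0074-0.19(x-1)$ by convexity.

Adding up, we get $\Delta_f\ge1.4(x-1)+0.0009>0$. $\square$

### 4.2. Construction of the supersolution

For $\mu\ge0.6$ define
$$\gamma(\mu)=2.6\,\zeta(\mu)+10^{-4},\qquad a=c-\gamma,\qquad b=\arcsin\frac\lambda a.$$
Then $a'=3.6\kappa$, so $a$ increases. The function $b$ decreases, because
$$\Big(\frac\lambda a\Big)'=\frac k{a^2}\big(3.6f-2.6c_\infty-10^{-4}\big)$$
and $f(0.6)<1.38$. Evaluation at $0.6$ and $0.88$ gives
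$$\begin{aligned}&a>1.54,\quad b<0.57,\quad c>1.87,\quad\kappa<0.53&&\text{for }\mu\ge0.6,\\&a>1.95,\quad b<0.53&&\text{for }\mu\ge0.88,\\&\zeta>0.0138&&\text{for }\mu\le0.88.\end{aligned}\tag{4.8}$$

Set $G(x,m,z)=-z\,w(x/z,m/z)$. Here $w(x,\mu)=f(x)$ if $\mu\le0.6$ or $|x|\ge\mu$. Otherwise
$$w(x,\mu)=f(\mu)+\lambda(\mu)\theta-a(\mu)(1-\cos\theta),\qquad\theta=\min\big(\mu-|x|,\,b(\mu)\big).\tag{4.9}$$
This is the function of Theorem 1.1 with coefficients adjusted to the boundary value $f$.

On $[0,\pi/2]$, the expression in (4.9) is a concave function of $\theta$ with maximum at $b(\mu)$. Since also $b(\mu)<\mu$, the function $G$ is $C^1$ in the region $\{|x|\le m,\ m>0.6z\}$. We take $P=G_x$.

**Lemma 4.3.** *Let $\mu>0.6$ and $0\le x\le\mu$. At the point $(x,\mu,1)$ we have*
$$0\le P\le\frac x\mu\lambda(\mu)\le\lambda(x),\qquad w\le f(x),\qquad G_z\le-\frac53.\tag{4.10}$$
*Moreover, $G$ is non-increasing in $z$ everywhere.*

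*Proof.* The function $P=\lambda(\mu)-a(\mu)\sin\theta$ is non-negative and convex in $x\in[0,\mu]$. It vanishes at $0$ and equals $\lambda(\mu)$ at $\mu$. Together with the concavity of $\lambda$, this gives the first chain of inequalities. Integrating it over $[x,\mu]$, we get $w\le f(x)$.

Differentiation gives, with the coefficients taken at $\mu$,
$$-G_z=c-\kappa\big(\theta-3.6\mu(1-\cos\theta)\big)+a(\theta\sin\theta-1+\cos\theta).$$
The last term is non-negative, and
$$\theta-2(1-\cos\theta)\le\sqrt3+\frac\pi6-2<0.26,\qquad0\le\theta\le\frac\pi2.\tag{4.11}$$
So $-G_z\ge1.87-0.53\cdot0.26>5/3$.

Where $w=f$, we have $G_z=-c(x/z)<0$. At $z=m/0.6$ the function $G$ can only jump down, because $w\le f$. $\square$

### 4.3. Verification of the main inequality

**Lemma 4.4.** *The function $G$ satisfies (2.1) with $P=G_x$.*

*Proof.* We may assume $z=1$ and $0\le x\le m=\mu$. For $\mu\le0.6$ the assertion is Lemma 4.2. Let $\mu>0.6$. Below, $\lambda,c,a,b,\gamma$, and $\rho=\sqrt\zeta$ without an argument are taken at $\mu$.

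Suppose $x<x_b:=\mu-b$. Then $P=0$ and $G(x,\mu,1)=G(x_b,\mu,1)$. If $|x+d|\le x_b$, then (2.1) follows from monotonicity in $z$. Otherwise $|d|\ge|x+d|-x_b$, and (2.1) follows from monotonicity in $z$ and the inequality for the step from $x_b$ to $|x+d|$. So we may assume
$$\theta=\mu-x\in[0,b].$$

Let $F(d)$ be the left hand side of (2.1) minus the right hand side. Write $d=-\tan\alpha$ with $|\alpha|<\pi/2$, and put
$$\begin{gathered}x_1=x\cos\alpha-\sin\alpha,\qquad\mu_1=\mu\cos\alpha,\qquad\theta_1=\mu_1-x_1=\theta\cos\alpha+\sin\alpha,\\\sigma=\theta+\alpha,\qquad v=1-\cos\alpha,\qquad\ell=-\log\cos\alpha.\end{gathered}$$
Then $F(d)\cos\alpha=w(x,\mu)\cos\alpha+P\sin\alpha-w(x_1,\mu_1)$. Here $w(x,\mu)=\gamma-\lambda x+a\cos\theta$ and $P=\lambda-a\sin\theta$. So the required inequality $F(d)\le0$ is equivalent to
$$c-\lambda x_1-w(x_1,\mu_1)\le\gamma v+a(1-\cos\sigma).\tag{4.12}$$

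Suppose that, for some number $a_1$,
$$w(x_1,\mu_1)\ge f(\mu_1)+\lambda(\mu_1)\theta_1-a_1(1-\cos\theta_1).\tag{4.13}$$
Then (4.12) follows from
$$R(\mu_1,\mu)+\big(\lambda-\lambda(\mu_1)\big)\theta_1-(a-a_1)(1-\cos\theta_1)\le\gamma v+a(\cos\theta_1-\cos\sigma).\tag{4.14}$$
By (4.9), inequality (4.13) holds for every $a_1\ge a(\mu_1)$, provided $\mu_1>0.6$, $x_1\ge0$, and $0\le\theta_1\le\pi/2$.

We will repeatedly use that $\gamma\ge2.6\rho^2$, and that $\ell\le1.116\,v$ when $|\sin\alpha|\le0.6$.

**Case $d<0$.** If $\mu_1\le0.6$ or $x_1\le-\mu_1$, then Lemma 4.2 and (4.10) give
$$w(x_1,\mu_1)=f(x_1)\ge f(x)\cos\alpha+\lambda(x)\sin\alpha\ge w(x,\mu)\cos\alpha+P\sin\alpha.$$

The remaining values of $\alpha$ form an interval with left endpoint $0$. On it, by (4.10),
$$\frac{dF}{d|d|}\le P-G_x(x_1,\mu_1,1)-\frac53\sin\alpha.$$
This is non-positive if $x_1\ge0$ and $\sin\alpha\ge0.6$. It is also non-positive if $x_1<0$, since then
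$$P-G_x(x_1,\mu_1,1)\le\frac x\mu+\frac{|x_1|}{\mu_1}=\frac{\sin\alpha}{\mu_1}.$$
So it suffices to treat $\mu_1>0.6$, $x_1\ge0$, and $\sin\alpha\le0.6$. In this situation $\sin\alpha\le\theta_1<1.06$.

We prove (4.14) with $a_1=a(\mu_1)$. Its left hand side equals
$$\int_{\mu_1}^\mu\big(t-\mu_1+\theta_1-3.6\,t(1-\cos\theta_1)\big)k(t)\,dt.$$
We have $t-\mu_1\le tv$, $v\le\theta_1^2/1.8$, $1-\cos\theta_1\ge0.45\theta_1^2$, and $t>0.6$. So the expression in parentheses is at most $\theta_1q$, where $q=1-0.6\theta_1>0$. By (4.2), the integral does not exceed
$$(2\rho\ell+\ell^2)\theta_1q\le2.6\rho^2v+v\theta_1^2\big(0.48q^2+0.7\theta_1q\big)\le\gamma v+v\theta_1^2\big(0.48+0.124\theta_1-0.247\theta_1^2\big).$$

On the other hand, $\alpha-\sin\alpha\ge\frac13v\sin\alpha$, as differentiation shows. Hence $\sigma-\theta_1=\theta v+\alpha-\sin\alpha\ge v\theta_1/3$. Since $\sigma<\pi/2$,
$$a(\cos\theta_1-\cos\sigma)\ge\frac a3v\theta_1\sin\theta_1\ge v\theta_1^2\big(0.513-0.086\theta_1^2\big).$$
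It remains to note that $0.124\theta_1-0.161\theta_1^2<0.024<0.033$.

**Case $0<d\le\theta$.** Put $\beta=-\alpha$. Now $\tan\beta<0.57$, $\mu_1>1/2$, $x_1>0$, and $0\le\theta_1<0.57$.

We claim that (4.13) holds with $a_1=a$. This is known if $\mu_1>0.6$. If $\mu_1\le0.6$, it follows from
$$R(x_1,\mu_1)=\theta_1^2\int_0^1s\,k(x_1+s\theta_1)\,ds\le\theta_1^2\int_0^1s\,k(s/2)\,ds\le0.69\,\theta_1^2\le a(1-\cos\theta_1).$$
The last integral here equals $4(c(1/2)-c(0))=0.680\ldots$

By (4.2), the left hand side of (4.14) is at most
$$\rho\ell^2+\frac{\ell^3}3+(2\rho\ell+\ell^2)\theta_1\le2\rho^2\ell+\frac7{12}\ell^3+\ell\theta_1^2+\ell^2\theta_1.\tag{4.15}$$

Next, $\sigma=\theta_1e^\ell+J$, where $J=\tan\beta-\beta$. From $dJ/d\ell=\sqrt{e^{2\ell}-1}\ge\sqrt{2\ell}$ we get $J^2\ge\frac89\ell^3$, and hence $J\ge\ell^2$. Since $\theta_1\le\sigma<0.57$,
$$a(\cos\theta_1-\cos\sigma)\ge0.7(\sigma^2-\theta_1^2)\ge0.7\Big(2\ell\theta_1^2+2\ell^2\theta_1+\frac89\ell^3\Big).$$
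Together with $\gamma v\ge2\rho^2\ell$ and (4.15), this proves (4.14).

**Case $d>\theta$.** Here the step increases the running maximum. Again put $\beta=-\alpha$. We have $x_1>\mu_1$, and (4.12) becomes
$$R(x_1,\mu)\le\gamma v+a(1-\cos\sigma).\tag{4.16}$$

Let $\beta_0=0.57$ if $\mu\le0.88$, and $\beta_0=0.53$ otherwise. Then $\beta_0>\max(\theta,\pi/6)$. For $\beta\ge\beta_0$,
$$F'(d)=\lambda(x_1)-c(x_1)\sin\beta-\lambda+a\sin\theta\le\int_\mu^{x_1}(1-t\sin\beta)k(t)\,dt-\frac\gamma2.$$
If $x_1\ge\mu$, the integral is at most $0.7\varepsilon(\mu)\le\frac76\zeta(\mu)$. If $x_1<\mu$, it is at most $\int_1^\infty(t-1)k(t)\,dt=\psi(1)$. Both bounds are less than $\gamma/2$. So $F$ decreases for $\beta\ge\beta_0$, and we may assume $\beta\le\beta_0$. Then $|\sigma|\le\beta_0$ and
$$x_1=\mu-n-\sigma\cos\beta,\qquad n=n(\beta)=\int_0^\beta(\mu-t)\sin t\,dt\in[0,\mu v].\tag{4.17}$$

*Let $\mu\le0.88$.* If $x_1\ge\mu$, then $x_1-\mu\le|\sigma|$ by (4.17), and
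$$R(x_1,\mu)\le\tfrac12k(0.6)\sigma^2\le0.45\sigma^2\le a(1-\cos\sigma).$$
If $x_1<\mu$, we use that $\ell<0.173<1.5\rho$ by (4.8). Then (4.2) gives
$$R(x_1,\mu)\le R(\mu_1,\mu)\le2.25\rho^2\ell\le\gamma v.$$

*Let $\mu>0.88$.* Put $k_*=k(\mu\cos0.53)<0.53$. The points $x_1$ and $\mu-n$ lie on the ray $[\mu\cos0.53,\infty)$. On this ray the function $R(\cdot,\mu)$ has second derivative between $0$ and $k_*$, and it vanishes at $\mu$ together with its first derivative. Hence $(R')^2\le2k_*R$, so $\sqrt R$ is Lipschitz with constant $\sqrt{k_*/2}$. By (4.17),
$$R(x_1,\mu)\le\Big(\sqrt{R(\mu-n,\mu)}+\sqrt{k_*/2}\,|\sigma|\Big)^2\le\frac{R(\mu-n,\mu)}{1-k_*/1.9}+0.95\sigma^2.$$
Since $a>1.95$ and $|\sigma|\le0.53$, we have $0.95\sigma^2\le a(1-\cos\sigma)$. It remains to show that
$$\frac{R(\mu-n,\mu)}v\le\Big(1-\frac{k_*}{1.9}\Big)\gamma.\tag{4.18}$$

The left hand side increases with $\beta\in(0,0.53]$. Indeed, $R(\mu-n,\mu)/n^2$ increases with $n$, because $k$ decreases. The quantity $n^2/v$ increases too, because
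$$2v\frac{dn}{dv}=2v(\mu-\beta)\ge v\Big(\mu-\frac\beta2\Big)\ge n.$$
The last step is Chebyshev's integral inequality. So we may take $\beta=0.53$, in which case
$$v>0.137,\qquad\mu-n\ge0.8628\mu+0.0482.$$

If $\mu\ge1.16$, then $k_*<0.021$ and $R(\mu-n,\mu)\le\psi(1.049)<1.1\cdot10^{-5}$. So (4.18) follows from $\gamma>10^{-4}$.

For $\mu\le1.16$ we use (4.3). It reduces (4.18) to
$$Q(L)\le0.356\Big(1-\frac{k_*}{1.9}\Big),\qquad L=-\log\Big(0.8628+\frac{0.0482}\mu\Big).$$
Both sides increase with $\mu$. So on each interval below we evaluate $L$ at the right endpoint and $k_*$ at the left one.

| $\mu$ | $L\le$ | $Q(L)\le$ | $k_*\le$ | $0.356(1-k_*/1.9)\ge$ |
|---|---|---|---|---|
| $[0.88,\,0.98]$ | $0.0922$ | $0.248$ | $0.53$ | $0.256$ |
| $[0.98,\,1.07]$ | $0.0967$ | $0.287$ | $0.33$ | $0.294$ |
| $[1.07,\,1.16]$ | $0.1006$ | $0.324$ | $0.16$ | $0.326$ |

This proves (4.18), hence (4.16), and the lemma. $\square$

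### 4.4. Computation of the constant

*Proof of Theorem 1.4.* We apply Lemma 2.2(iii). The main inequality has been verified, $|P|\le1$, and $G(x,|x|,|x|)=-|x|f(1)\le0$. It remains to show that $w(x,\mu)+\mu\le C$ for $|x|\le\mu$.

If $\mu\le0.6$, then $w+\mu\le\sqrt e+0.6<2.25$.

Let $\mu>0.6$, and put $p=1-\cos\theta<0.16$. Substitute $f(\mu)+\mu=c_\infty-\psi$, $\lambda=1-\varepsilon$, and $a=c_\infty-10^{-4}-3.6(\mu\varepsilon+\psi)$ into (4.9). We get
$$w+\mu=\big[2+\theta-2p\big]+\big[(c_\infty-2)(1-p)+10^{-4}p\big]+\big[\varepsilon(3.6\mu p-\theta)-\psi(1-3.6p)\big].$$
The first bracket is at most $\sqrt3+\pi/6$ by (4.11). The second is less than $4.65\cdot10^{-5}$ by (4.1).

For $\theta\le0.57$ we have $3.6p\le\theta<1$. So the third bracket is non-positive when $\mu\le1$. When $\mu>1$, we have $\theta<0.53$ and $3.6p\le0.932\,\theta$. The third bracket is then at most
$$\tfrac12(\mu-1.07)_+\,\varepsilon(\mu)\le\tfrac12\psi(1.07)<0.35\cdot10^{-5}.$$
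Altogether, $w+\mu\le\sqrt3+\pi/6+5\cdot10^{-5}=C$. $\square$

By Lemma 2.2(iii), $D\le C$. Together with Subsection 3.3, this proves Theorem 1.3.

## References

[1] M. Beiglböck and P. Siorpaes, *Pathwise versions of the Burkholder–Davis–Gundy inequality*, Bernoulli **21** (2015), 360–373.

[2] D. L. Burkholder, *Sharp inequalities for martingales and stochastic integrals*, Astérisque **157–158** (1988), 75–94.

[3] D. L. Burkholder, *The best constant in the Davis inequality for the expectation of the martingale square function*, Trans. Amer. Math. Soc. **354** (2002), 91–105.

[4] D. C. Cox, *The best constant in Burkholder's weak-$L^1$ inequality for the martingale square function*, Proc. Amer. Math. Soc. **85** (1982), 427–433.

[5] B. Davis, *On the integrability of the martingale square function*, Israel J. Math. **8** (1970), 187–190.

[6] B. Davis, *On the $L^p$ norms of stochastic integrals and other martingales*, Duke Math. J. **43** (1976), 697–704.

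[7] L. E. Dubins and G. Schwarz, *A sharp inequality for sub-martingales and stopping-times*, Astérisque **157–158** (1988), 129–145.

[8] A. M. Garsia, *Martingale inequalities: seminar notes on recent progress*, W. A. Benjamin, 1973.

[9] A. Osękowski, *Two inequalities for the first moments of a martingale, its square function and its maximal function*, Bull. Polish Acad. Sci. Math. **53** (2005), 441–449.

[10] A. Osękowski, *Sharp martingale and semimartingale inequalities*, Monografie Matematyczne, vol. 72, Birkhäuser, 2012.

[11] W. Schachermayer and F. Stebegg, *The sharp constant for the Burkholder–Davis–Gundy inequality and non-smooth pasting*, arXiv:1507.07699.

[12] D. Stolyarov, V. Vasyunin, P. Zatitskiy, and I. Zlotnikov, *Sharp moment estimates for martingales with uniformly bounded square functions*, arXiv:2102.11568.

[13] D. Wollgast and P. Zorin-Kranich, *Weighted Davis inequalities for martingale square functions*, arXiv:2106.11279.
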